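\documentclass[12pt,a4paper,reqno,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pin}{P_{\mathrm{in}}}
\newcommand{\Pout}{P_{\mathrm{out}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Lorentz scalar shells and the second bag eigenvalue]
{Lorentz scalar shells and the failure of the Hong--Krahn--Szeg\H{o} inequality\\ for the MIT bag model}
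\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Hong--Krahn--Szeg\H{o} inequality is false for the three-dimensional MIT bag model. For every mass $m\ge0$ and every volume there is a smooth connected domain whose second positive eigenvalue, with Kramers pairs counted once, lies strictly below that of two equal balls. The example consists of two almost round bags separated by a shell whose transmission amplitude changes sign. Such shells can be built from spherical cavities, because clusters of cavities without mirror symmetry shift the phase of a Dirac wave. The same construction shows that the Faber--Krahn conjecture, which remains open, can only hold if a sharp inequality for zero-energy scattering is true.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivations and main results}

A relativistic particle of spin $\frac12$ can be confined to a region of space by an interaction concentrated on its boundary. The basic example is the Dirac operator with a Lorentz scalar shell of strength $\tau$ on a closed surface $\Sigma\subset\RR^3$,
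\[
-\rmi\alpha\cdot\nabla+m\beta+\tau\beta\delta_\Sigma ,
\]
whose spectrum was analyzed by Holzmann, Ourmi\`eres-Bonafos and Pankrashkin \cite{HOP}. A wave hitting the shell is transmitted with the amplitude
\begin{equation}\label{eq-t}
t=\frac{2-\tau}{2+\tau}.
\end{equation}
For $\tau=2$ the shell is opaque, and the part of the operator acting in the enclosed set $\Omega$ is the MIT bag operator $A_\Omega$, see \cite{ALTR,OV}. Its eigenvalues come in Kramers pairs. We denote the positive ones by $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$, each pair being counted once.

A central question is whether these eigenvalues obey the isoperimetric inequalities known for the Dirichlet Laplacian \cite{Hen}. At a given volume, the first Dirichlet eigenvalue is minimized by a ball (Faber--Krahn) and the second one by two equal balls (Hong--Krahn--Szeg\H{o}). The Faber--Krahn inequality for $A_\Omega$ was conjectured in \cite[Conjecture 1.8]{AMSV}. Its planar version, conjectured in \cite{ABLO}, was recently proved for simply connected domains by Ammari and Qiu \cite{AQ}. For the second eigenvalue, the computations of Antunes, Bento and Krej\v{c}i\v{r}\'{\i}k \cite{ABK} point to two equal disks in the plane. In three dimensions, Behrndt, Frymark, Holzmann and Stelzer-Landauer \cite{BFHS} obtained both inequalities for each fixed domain once the speed of light, or equivalently the mass, exceeds a threshold depending on the domain. All this evidence suggests that the classical optimal shapes persist. We show that for the second eigenvalue they do not.

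Throughout, $m\ge0$ is arbitrary. Our results are as follows.
\begin{itemize}
\item[(A)] Let $B$ and $B'$ be equal balls with disjoint closures. There is a bounded connected $C^\infty$ domain $\Omega$ with
\[
|\Omega|=|B\cup B'|,\qquad \lambda_2(\Omega)<\lambda_2(B\cup B').
\]
In particular, the threshold for the second inequality in \cite{BFHS} cannot be chosen independently of the domain.
\item[(B)] Small spherical cavities generate not only an additional mass $\rho\beta$, but also an axial potential $\eta\gamma_5$. More precisely, there is a universal $\kappa>0$ such that for $0\le\eta\le\kappa\rho$ every variational upper bound for the eigenvalues with the potential $\rho\beta+\eta\gamma_5$ is achieved by an MIT bag without potential.
\item[(C)] Suppose that $\inf\lambda_1(\Omega)>m$ among smooth domains of some fixed volume, as the Faber--Krahn conjecture predicts. Then for every real $V\in C_c^\infty(\RR^3)$, every solution of $\sigma\cdot\nabla u+\rmi Vu=0$ tending to a unit spinor at infinity satisfies
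\begin{equation}\label{eq-sharp}
\Big|\int_{\RR^3}Vu\,\dd x\Big|\le\int_{\RR^3}|V|\,|u|^2\,\dd x .
\end{equation}
\end{itemize}
We do not settle the Faber--Krahn conjecture, and we do not know whether \eqref{eq-sharp} is true. What (C) shows is that one potential violating \eqref{eq-sharp} would rule out every nontrivial lower bound for $\lambda_1$ in terms of the volume. The results (A) and (B) are unconditional.

The idea behind (A) is simple. We flatten two balls along a common disk of radius $r$, which costs $\cO(r^4)$, and make the disk slightly transparent. Each ground state then leaks into the other bag and uses its volume for free, with a gain of order $r^3$. Normally this gain is useless, because tunnelling splits the two levels and raises one of them by a larger amount. The splitting disappears if $t$ alternates in sign. By \eqref{eq-t}, this means alternating the strengths $\tau$ and $4/\tau$, which are equivalent on a whole closed shell by \cite[Theorem 2.3]{HOP}. A thin layer of positive mass only produces $t>0$, cf.~\cite{MP}, and (B) supplies the missing phases.

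In Section~\ref{sec-var} we bound the eigenvalues by a quadratic form which needs no boundary condition. The form is the three-dimensional analog of the one in \cite{ABLO}, which builds on \cite{DES}; see also \cite{DMS}. Section~\ref{sec-hom} proves (B) with correctors in the spirit of Cioranescu and Murat \cite{CM}. The quantity responsible for the axial term is an analog of the mass endomorphism of \cite{AHM}. Section~\ref{sec-second} proves (A), the key step being an average over the phase of $t$. Section~\ref{sec-first} proves (C) by repeating a gain at one scale over many scales, a strategy familiar from Wolff's work on harmonic gradients \cite{Wolff}.

\subsection{Notations}

Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices and
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
\gamma_5=\begin{pmatrix}0&I\\I&0\end{pmatrix}.
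\]
Functions take values in $\CC^2$ unless stated otherwise, and $u^\uparrow,u^\downarrow$ are the components of $u$. We set
\[
D:=\sigma\cdot\nabla,\qquad G(x):=\frac{\sigma\cdot x}{4\pi|x|^3},\qquad \cT u:=\sigma_2\overline u .
\]
Then $D^2=\Delta$, the kernel $G$ is a fundamental solution of $D$, and for every scalar function $W$
\begin{equation}\label{eq-T}
(D-\overline W)\cT=-\cT(D+W).
\end{equation}
Moreover, $\cT u$ is pointwise orthogonal to $u$ and has the same length.

For a bounded open set $\Omega$ with smooth boundary and outer unit normal $\nu$ we put
\[
N:=\sigma\cdot\nu,\qquad \Pout:=\tfrac12(I+N),\qquad \Pin:=\tfrac12(I-N).
\]
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\Omega)$, and add the subscript $\partial$ for $L^2(\partial\Omega)$. Green's formula reads
\begin{equation}\label{eq-green}
\langle Du,w\rangle+\langle u,Dw\rangle=\langle Nu,w\rangle_\partial,\qquad u,w\in H^1(\Omega).
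\end{equation}
A \emph{domain} is a bounded connected open set with $C^\infty$ boundary.

We will often use the following elementary fact. If a family of Hermitian forms converges on a finite-dimensional space to a negative definite form, then it is eventually negative definite. In particular, negative subspaces of a continuous form may be taken inside any dense subspace.

\section{Variational approach}\label{sec-var}

\subsection{Definition of the operator}

Let $\Omega\subset\RR^3$ be a bounded open set with smooth boundary. The MIT bag operator is
\begin{gather*}
A_\Omega=-\rmi\alpha\cdot\nabla+m\beta,\\
\dom A_\Omega=\big\{\psi\in H^1(\Omega,\CC^4):\ \psi=-\rmi\beta(\alpha\cdot\nu)\psi\text{ on }\partial\Omega\big\}.
\end{gather*}
It is self-adjoint with compact resolvent, its spectrum is symmetric and does not meet $[-m,m]$, and all multiplicities are even, see \cite{ALTR,OV} and \cite[Section 1.2]{AMSV}. Let $E_1(\Omega)\le E_2(\Omega)\le\dots$ be the positive eigenvalues repeated according to multiplicity, so that $\lambda_n=E_{2n-1}=E_{2n}$.

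For $\psi=(u,v)$ the boundary condition is $v=\rmi Nu$. In the variables $u\mp\rmi v$ the operator $A_\Omega$ becomes off-diagonal, with the entries $L^*$ and $L$, where
\[
L=D+m,\qquad \dom L=\{\phi\in H^1(\Omega):\ \Pin\phi=0\text{ on }\partial\Omega\}.
\]
Hence $L$ is bijective, and the eigenvalues of $L^*L$ are the numbers $E_j(\Omega)^2$.

The following standard fact is a special case of the Poincar\'e--Steklov theory of \cite{BBZ}.

\begin{lem}\label{lem-ext}
For every $g\in H^{1/2}(\partial\Omega)$ with $\Pin g=g$ there is a unique $w\in H^1(\Omega)$ with $Dw=0$ and $\Pin w=g$. It satisfies $\|\Pout w\|_\partial=\|g\|_\partial$.
\end{lem}

\begin{proof}
Extend $g$ to $\widetilde g\in H^1(\Omega)$ and set $w=\widetilde g-L^{-1}D\widetilde g$, where $L$ is taken with $m=0$. The norm identity is \eqref{eq-green} with $u=w$. Uniqueness follows from the injectivity of $L$.
\end{proof}

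\subsection{A quadratic form bounding the eigenvalues}

Fix an energy $E>m$ and put
\[
a:=E+m,\qquad k:=\sqrt{E^2-m^2}.
\]
On the whole of $H^1(\Omega)$ consider the form
\[
q_\Omega(u):=\|Du\|^2+a\|u\|_\partial^2-k^2\|u\|^2 .
\]

\begin{prop}\label{prop-form}
If $q_\Omega$ is negative definite on a subspace of dimension $n$, then $E_n(\Omega)<E$.
\end{prop}

\begin{proof}
For $u\in H^1(\Omega)$ put $p=Du/a$ and $\phi=L^{-1}(u+p)$. We claim that
\begin{equation}\label{eq-key}
E^2\|\phi\|^2-\|L\phi\|^2\ge-\frac{2}{aE}\,q_\Omega(u).
\end{equation}
Given this, the linear map $u\mapsto\phi$ is injective on the negative subspace, and $\|L\phi\|<E\|\phi\|$ for all nonzero $\phi$ in the image. The min-max principle for $L^*L$ then gives the result.

Let $X=\Re\langle p,u\rangle$. Three applications of \eqref{eq-green} give
\begin{align*}
\|u\|^2+X&=\Re\langle\phi,mu-ap\rangle+\Re\langle\phi,\Pout u\rangle_\partial,\\
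\|\phi\|_\partial^2&=2\Re\langle\phi,u+p\rangle-2m\|\phi\|^2,\\
\|\Pout u\|_\partial^2&=\tfrac12\|u\|_\partial^2+aX .
\end{align*}
We bound the last term in the first line by $\frac E4\|\phi\|_\partial^2+\frac1E\|\Pout u\|_\partial^2$ and insert the other two lines. With $b:=m+E/2$ this yields
\begin{align*}
\|u\|^2-\frac mE X-\frac1{2E}\|u\|_\partial^2
&\le b\,\Re\langle\phi,u-p\rangle-\frac{Em}2\|\phi\|^2\\
&\le\frac b{2E}\|u-p\|^2+\frac{E^2}4\|\phi\|^2 .
\end{align*}
Since $\|u\|_\partial^2=q_\Omega(u)/a-a\|p\|^2+(E-m)\|u\|^2$, the left-hand side equals
\[
\frac14\|u+p\|^2+\frac b{2E}\|u-p\|^2-\frac{q_\Omega(u)}{2aE}.
\]
As $u+p=L\phi$, this proves \eqref{eq-key}.
\end{proof}

\section{Potentials generated by small cavities}\label{sec-hom}

Let $O$ be a domain and let $W=\rho+\rmi\eta\in L^\infty(O)$ with $\rho\ge0$ and $\eta$ real. Adding the potential $\rho\beta+\eta\gamma_5$ to the Dirac operator replaces $D+m$ by $D+m+W$. The corresponding analog of $q_\Omega$ is the continuous form
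\[
q_W(u,p):=\|Du+\rmi\eta u+\rho p\|^2+a\int_O\rho\,\big(|u|^2+|p|^2\big)\dd x-k^2\|u\|^2
\]
on $H^1_0(O)\times L^2(O)$. The precise meaning of (B) is the following.

\begin{prop}\label{prop-real}
There is a universal constant $\kappa>0$ with the following property. Assume that $0\le\eta\le\kappa\rho$ and that $q_W$ is negative definite on a subspace of dimension $n$. Then for every $v\ge|O|$ there is a domain $\Omega$ with $|\Omega|=v$ and $E_n(\Omega)<E$.
\end{prop}

The proof is given in Subsection~\ref{ssec-holes}, after some preparations.

\subsection{Scattering length}

A \emph{scatterer} is a pair $(W_0,\Psi)$ consisting of a scalar function $W_0\in C_c^\infty(\RR^3,\CC)$ and a smooth $2\times2$ matrix function $\Psi$ such that $(D+W_0)\Psi=0$ and $\Psi\to I$ at infinity. Its \emph{scattering length} is $\Lambda:=\int W_0\Psi\,\dd x$. By Liouville's theorem $\Psi=I-G*(W_0\Psi)$, so that
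\begin{equation}\label{eq-far}
\Psi=I-G\Lambda+\Xi,\qquad \Xi(x)=\cO(|x|^{-3})\quad\text{as }|x|\to\infty .
\end{equation}

\begin{lem}\label{lem-scalar}
The matrix $\Lambda$ is a multiple of $I$, and we identify it with a complex number. Moreover, $\int(\Re W_0)\Psi^*\Psi\,\dd x=(\Re\Lambda)I$.
\end{lem}

\begin{proof}
The adjugate $M^\#:=\sigma_2M^\top\sigma_2$ reverses products and satisfies $\sigma_j^\#=-\sigma_j$. The equation for $\Psi$ therefore gives
\[
\sum_j\partial_j(\Psi^\#\sigma_j\Psi)=0,\qquad
\sum_j\partial_j(\Psi^*\sigma_j\Psi)=-2(\Re W_0)\Psi^*\Psi .
\]
By \eqref{eq-far}, the fluxes of these two fields through large spheres tend to $\Lambda^\#-\Lambda$ and $-\Lambda^*-\Lambda$, respectively. Finally, $\Lambda^\#=\Lambda$ holds only for multiples of $I$.
\end{proof}

The next lemma is where three dimensions are essential. It says that a purely scalar potential can have a non-real scattering length.

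\begin{lem}\label{lem-chiral}
There is a scatterer with $W_0\ge0$ whose scattering length $\Lambda_0$ satisfies $\Re\Lambda_0>0$ and $\Im\Lambda_0>0$.
\end{lem}

\begin{proof}
Let $W_0=\delta\rho$ with $0\le\rho\in C_c^\infty$ and $\delta>0$ small. The equation $\Psi=I-\delta\,G*(\rho\Psi)$ is solved by a Neumann series in $L^\infty$, and $\Psi$ is smooth by elliptic regularity. Taking half the trace, we obtain
\[
\Lambda=\sum_{n\ge1}(-1)^{n-1}\delta^n\!\int\tfrac12\tr\big[G(x_1-x_2)\cdots G(x_{n-1}-x_n)\big]\prod_{i=1}^n\rho(x_i)\,\dd x_i .
\]
The first term is $\delta\int\rho$, the second one vanishes, and the third one is real. Since $\frac12\tr[(\sigma\cdot x)(\sigma\cdot y)(\sigma\cdot z)]=\rmi\det(x,y,z)$, it follows that $\Im\Lambda=-(4\pi)^{-3}\delta^4J(\rho)+\cO(\delta^5)$ with
\[
J(\rho)=\int\frac{\det(x_1-x_2,\,x_2-x_3,\,x_3-x_4)}{|x_1-x_2|^3|x_2-x_3|^3|x_3-x_4|^3}\prod_{i=1}^4\rho(x_i)\,\dd x_i .
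\]
The reflection $x\mapsto-x$ changes the sign of $J$, so it suffices to find $\rho\ge0$ with $J(\rho)\ne0$.

Suppose there is none. By polarization, the symmetrization of the kernel of $J$ then vanishes at any four distinct points. The determinant is alternating in the four points. Hence for every nondegenerate tetrahedron, with $y_{ij}:=|x_i-x_j|^{-3}$,
\[
\sum_{\pi\in S_4}\sgn(\pi)\,y_{\pi(1)\pi(2)}\,y_{\pi(2)\pi(3)}\,y_{\pi(3)\pi(4)}=0 .
\]
Each monomial corresponds to a path through the four vertices. It comes from exactly two permutations, which differ by the even permutation $(14)(23)$. The sum is thus a nonzero polynomial in the six variables $y_{ij}$. But the edge lengths of nondegenerate tetrahedra fill an open subset of $\RR^6$, a contradiction.
\end{proof}

\subsection{Dilute scatterers}\label{ssec-dilute}

Let $0\le f\in L^\infty(O)$ be a density. For $\eps>0$, Vitali's theorem provides finitely many disjoint closed balls $B_j\subset O$, with centers $x_j$ and radii $R_j\le\eps$, which cover $O$ up to a set of measure $\eps$. Let $f_j$ be the mean of $f$ over $B_j$, discard the balls with $f_j=0$, and define $\ell_j>0$ by $\ell_j^2=f_j|B_j|$. Then
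\begin{equation}\label{eq-ell}
\ell_j\le CR_j^{3/2},\qquad \sum_j\ell_j^3\le C\eps^{3/2}.
\end{equation}
For every $g\in C(\overline O)$ we have, as $\eps\to0$,
\begin{equation}\label{eq-riemann}
\sum_jf_jg(x_j)1_{B_j}\to fg\ \text{ in }L^2(O),\qquad
\sum_j\ell_j^2g(x_j)\to\int_Ofg\,\dd x .
\end{equation}
Indeed, the first limit is clear for continuous $f$, and averaging over the balls is a contraction in $L^2$. The second limit follows by integration.

\begin{lem}\label{lem-dilute}
Let $(W_0,\Psi)$ be a scatterer, and set
\[
W_\eps(x):=\sum_j\frac1{\ell_j}W_0\Big(\frac{x-x_j}{\ell_j}\Big),\qquad
\mathsf C:=\int_{\RR^3}|W_0|\,\Psi^*\Psi\,\dd x .
\]
There are linear maps $C_c^\infty(O)\ni\phi\mapsto\phi_\eps\in H_0^1(O)$ such that, as $\eps\to0$,
\begin{enumerate}
\item[(a)] $\phi_\eps\to\phi$ in $L^2(O)$,
\item[(b)] $(D+W_\eps)\phi_\eps\to(D+f\Lambda)\phi$ in $L^2(O)$,
\item[(c)] $\int_O|W_\eps|\,|\phi_\eps|^2\dd x\to\langle f\mathsf C\phi,\phi\rangle$.
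\end{enumerate}
\end{lem}

\begin{proof}
Choose $\chi\in C_c^\infty(\{|y|<1\})$ with $\chi=1$ for $|y|\le\frac12$. In $B_j$ write $y=x-x_j$ and define, with $\Xi$ from \eqref{eq-far},
\[
Z_j:=\Lambda\ell_j^2\Big(\frac{\sigma\cdot y}{4\pi R_j^3}-G(y)\Big)+\chi\Big(\frac y{R_j}\Big)\,\Xi\Big(\frac y{\ell_j}\Big).
\]
This matrix vanishes on $\partial B_j$, and we extend it by zero. It has no singularity at $y=0$, because
\begin{equation}\label{eq-core}
I+Z_j=\Psi(y/\ell_j)+\tfrac13\Lambda f_j\,\sigma\cdot y\qquad\text{for }|y|\le R_j/2 .
\end{equation}
For small $\eps$ the support of $W_\eps$ in $B_j$, which we call the core, lies in this smaller ball and has diameter $\cO(\ell_j)$. We set $\phi_\eps:=\phi+\sum_jZ_j\phi(x_j)$.

The bound $|Z_j|\le C\min(1,\ell_j^2|y|^{-2})$ gives $\|Z_j\|^2\le C\ell_j^3$, and (a) follows from \eqref{eq-ell}.

Next, $D(\sigma\cdot y)=3I$, and $G$ and $\Xi(\cdot/\ell_j)$ are annihilated by $D$ where $\nabla\chi(\cdot/R_j)\ne0$. Hence in $B_j$
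\[
DZ_j=f_j\Lambda I-W_\eps\Psi(y/\ell_j)+\cO(\ell_j^3R_j^{-4}),
\]
and the remainder is $\cO(\eps^{1/2})$. On the core, \eqref{eq-core} gives
\begin{equation}\label{eq-core2}
\phi_\eps=\Psi(y/\ell_j)\phi(x_j)+\cO(\ell_j).
\end{equation}
Therefore $(D+W_\eps)\phi_\eps$ equals $D\phi+f_j\Lambda\phi(x_j)$ in $B_j$, up to $\cO(\eps^{1/2})$ and a bounded term supported in the core. The total volume of the cores tends to zero, so (b) follows from \eqref{eq-riemann}.

Finally, by \eqref{eq-core2} the $j$-th core contributes $\ell_j^2\,\phi(x_j)^*\mathsf C\phi(x_j)+\cO(\ell_j^3)$ to the integral in (c), and \eqref{eq-riemann} applies again.
\end{proof}

\subsection{Reduction to spherical cavities}\label{ssec-holes}

\begin{proof}[Proof of Proposition~\ref{prop-real}]
We take the scatterer of Lemma~\ref{lem-chiral} and set $\kappa:=\Im\Lambda_0/\Re\Lambda_0$.

\emph{Step 1: removing the axial part.} Write $W=\rho_1+f\Lambda_0$ with $f=\eta/\Im\Lambda_0\ge0$. The assumption $\eta\le\kappa\rho$ means that $\rho_1\ge0$. We may assume that the negative subspace consists of pairs of functions in $C_c^\infty(O)$. In the variables $\phi=(u+p)/2$ and $\phi'=(u-p)/2$ the form $q_W$ reads
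\[
\big\|(D+W)\phi+(D-\overline W)\phi'\big\|^2+2a\int_O\rho\,\big(|\phi|^2+|\phi'|^2\big)\dd x-k^2\|\phi+\phi'\|^2 .
\]
Apply Lemma~\ref{lem-dilute}, and replace $W$, $\phi$ and $\phi'$ by
\[
\rho_1+W_\eps,\qquad \phi_\eps,\qquad \cT(\cT^{-1}\phi')_\eps .
\]
The last expression is linear in $\phi'$. Here $\mathsf C=(\Re\Lambda_0)I$ by Lemma~\ref{lem-scalar}. By (a)--(c) and \eqref{eq-T}, each of the three terms of the form converges to its original value. For small $\eps$, the form $q_{\rho_1+W_\eps}$ is therefore negative definite on a subspace of dimension $n$. The new potential is real and nonnegative, so from now on we may assume that $\eta=0$.

\emph{Step 2: removing the mass.} Again let $u,p\in C_c^\infty(O)$. Use the balls of Subsection~\ref{ssec-dilute} for the density $f=\rho/4\pi$. Let $K_\eps$ be the union of the closed balls with centers $x_j$ and radii $\ell_j$. For small $\eps$ the set $O\setminus K_\eps$ is a domain. With $y=x-x_j$, define
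\[
u_\eps:=u+\ell_j^2\Big(\frac{\sigma\cdot y}{R_j^3}-\frac{\sigma\cdot y}{|y|^3}\Big)p(x_j)\quad\text{in }B_j\setminus K_\eps,
\]
and $u_\eps:=u$ outside the balls $B_j$. This is a Lipschitz function which vanishes near $\partial O$. As before, $\|u_\eps-u\|^2\le C\sum_j\ell_j^3$. In $B_j\setminus K_\eps$ we have $Du_\eps=Du+4\pi f_j\,p(x_j)$. On the sphere $|y|=\ell_j$,
\[
u_\eps=u(x_j)-\frac{\sigma\cdot y}{|y|}\,p(x_j)+\cO(\ell_j),
\]
so the integral of $|u_\eps|^2$ over this sphere is $4\pi\ell_j^2\big(|u(x_j)|^2+|p(x_j)|^2\big)+\cO(\ell_j^3)$. By \eqref{eq-ell} and \eqref{eq-riemann},
\[
q_{O\setminus K_\eps}(u_\eps)\to q_\rho(u,p).
\]
Fix $\eps$ so small that $q_{O\setminus K_\eps}$ is negative definite on the $n$-dimensional space of these functions. Choose a domain $O'\supset O$ with $|O'|=v+|K_\eps|$, and let $\Omega=O'\setminus K_\eps$. Extending the functions $u_\eps$ by zero does not change the value of the form, and Proposition~\ref{prop-form} concludes the proof.
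\end{proof}

\section{The second eigenvalue}\label{sec-second}

This section is devoted to our main result.

\begin{thm}\label{thm-main}
For every $m\ge0$ and every ball $B$ there is a domain $\Omega$ with $|\Omega|=2|B|$ and $\lambda_2(\Omega)<\lambda_1(B)$.
\end{thm}

This is the assertion (A), since $\lambda_2(B\cup B')=\lambda_1(B)$. A dilation only changes the mass, so we assume that $B$ has radius one. In this section we take $E:=\lambda_1(B)$.

We use the known form of the ground state of the ball, see \cite[Section 1.1 and the appendix]{AMSV}. One has $0<k<\pi$, and the upper component of an eigenfunction is
\[
u_0(x)=\frac{\sin(k|x-x_0|)}{k|x-x_0|}\begin{pmatrix}1\\0\end{pmatrix},
\]
where $x_0$ is the center of $B$. In particular, $u_0^\uparrow\ge c>0$ on $\overline B$. Moreover, $-\Delta u_0=k^2u_0$ in $B$ and $NDu_0=-au_0$ on $\partial B$, so that $q_B(u_0)=0$ by \eqref{eq-green}.

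\subsection{Two bags with a common shell}

Let $r>0$ be small, write $x=(x',x_3)$, and take $x_0=(0,0,r^2-1)$. The upper half of $\partial B$ is the graph of $h(x')=\sqrt{1-|x'|^2}-1+r^2$. Fix a smooth function $\gamma$ on $\RR$ such that $\gamma(y)\le y$ everywhere, $\gamma(y)=y$ for $y\le-1$, $\gamma(y)<0$ for $y<\frac13$, and $\gamma(y)=0$ for $y\ge\frac13$.

Let $\omega_-\subset B\cap\{x_3<0\}$ be the domain obtained by replacing $h$ with $r^2\gamma(h/r^2)$, and let $\omega_+$ be its mirror image in the plane $x_3=0$. Their closures meet in a flat disk $\Gamma$, which contains $\{|x'|\le r\}$. The two graphs differ only for $|x'|<2r$. There they are at distance $\cO(r^2)$ from each other, and both have slope $\cO(r)$. Consequently
\begin{equation}\label{eq-cost}
|\omega_\pm|<|B|,\qquad q_{\omega_-}(u_0)=\cO(r^4).
\end{equation}

Let $t$ be a smooth complex function with compact support in the interior of $\Gamma$ and $|t|<1$. For $u=(u_-,u_+)\in H^1(\omega_-)\oplus H^1(\omega_+)$ define
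\begin{multline}\label{eq-Q1}
Q_t(u):=q_{\omega_-}(u_-)+q_{\omega_+}(u_+)\\
+2a\int_\Gamma\frac{|t|^2\big(|u_-|^2+|u_+|^2\big)-2\Re\big(t\,u_-^\uparrow\overline{u_+^\uparrow}+t\,u_+^\downarrow\overline{u_-^\downarrow}\big)}{1-|t|^2}\,\dd x' .
\end{multline}
We need a second expression for this form. Let $\Sigma$ be the disjoint union of $\partial\omega_-$ and $\partial\omega_+$, and let $S$ exchange the two copies of $\Gamma$ in $\Sigma$. Extend $t$ by zero to $\Sigma$. On $\Gamma$ we have $N=\pm\sigma_3$ for $\omega_\mp$, so $S$ maps the range of $\Pout$ to that of $\Pin$. By \eqref{eq-green}, $\|u\|_\partial^2=2\Re\langle Du,u\rangle+2\|\Pin u\|_\partial^2$. Expanding the square, we find
\begin{multline}\label{eq-Q2}
Q_t(u)=\|Du\|^2+2a\Re\langle Du,u\rangle-k^2\|u\|^2\\
+2a\int_\Sigma\frac{|\Pin u-tS\Pout u|^2}{1-|t|^2}\,\dd\Sigma .
\end{multline}
Thus $Q_t$ describes a shell with the transmission amplitude $t$. For real $t$ this is a Lorentz scalar shell whose variable strength is given by \eqref{eq-t}.

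\subsection{Shells as limits of thin layers}

Put $t_0:=e^{-3\pi/\kappa}$, where $\kappa$ is the constant of Proposition~\ref{prop-real}. The boundary layers below are of the kind used for the infinite mass limit \cite{ALMR}.

\begin{lem}\label{lem-wall}
Let $t=|t|e^{-\rmi\Theta}$, where $|t|$ and $\Theta$ are smooth with compact support in the interior of $\Gamma$, $|t|\le t_0$ and $0\le\Theta\le3\pi$. If $Q_t$ is negative definite on a subspace of dimension $n$, then there is a domain $\Omega$ with $|\Omega|=2|B|$ and $E_n(\Omega)<E$.
\end{lem}

\begin{proof}
We may assume that the functions in the subspace are smooth on $\overline{\omega_\pm}$. By \eqref{eq-cost} there is a domain $O\supset\overline{\omega_-}\cup\overline{\omega_+}$ with $|O|<2|B|$. For $M\ge3\pi/\kappa$ put $\vartheta:=\min(M,-\log|t|)$ on $\Sigma$, and extend $\Theta$ by zero. Then $\vartheta$ is Lipschitz and $0\le\Theta\le\kappa\vartheta$.

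Translate $\omega_+$, together with all functions defined on it, upwards by a small $\eps>0$. Consider the collars
\[
C_\pm:=\big\{y+\eps s\,\nu(y):\ y\in\partial\omega_\pm,\ 0<s<1\big\}.
\]
They do not meet either bag, and over $\Gamma$ they both coincide with the slab $\Gamma\times(0,\eps)$. The rest of $C_-\cap C_+$ has volume $o(\eps)$, because the foot points of its elements lie outside $\Gamma$ but within $\cO(\eps)$ of the plane $x_3=0$. On $C_-\cup C_+$ set
\[
W=\rho+\rmi\eta:=\frac{\vartheta(y)+\rmi\Theta(y)}{\eps},
\]
and let $W=0$ elsewhere. This is well defined, since $W=M/\eps$ on both collars outside the slab. It satisfies $0\le\eta\le\kappa\rho$.

In $C_\pm$ define, with all coefficients evaluated at $y$,
\begin{align*}
U_\pm&:=\frac{\sinh(\vartheta(1-s))}{\sinh\vartheta}\,e^{-\rmi s\Theta N}u_\pm(y),\\
p_\pm&:=\frac{\cosh(\vartheta(1-s))}{\sinh\vartheta}\,Ne^{-\rmi s\Theta N}u_\pm(y).
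\end{align*}
Extend $U_\pm$ by $u_\pm$ into $\omega_\pm$, and extend $U_\pm$ and $p_\pm$ by zero everywhere else. Then $U:=U_-+U_+$ belongs to $H_0^1(O)$ for small $\eps$. Let $p:=p_-+p_+$.

We have $N\partial_sU_\pm+\rmi\Theta U_\pm+\vartheta p_\pm=0$. Hence $DU+\rmi\eta U+\rho p$ involves only tangential derivatives in the collars, and stays bounded there as $\eps\to0$. It follows that
\[
\|DU+\rmi\eta U+\rho p\|^2-k^2\|U\|^2\to\|Du\|^2-k^2\|u\|^2 .
\]
In the slab, the coordinates $s$ of the two collars add up to one and the two matrices $N$ are opposite. Using
\[
\int_0^1\vartheta\cosh(2\vartheta s)\,\dd s=\sinh\vartheta\cosh\vartheta,\qquad
\int_0^1\vartheta\cosh(\vartheta(1-2s))\,\dd s=\sinh\vartheta,
\]
we see that $\int_O\rho(|U|^2+|p|^2)\dd x$ converges to
\[
\int_\Sigma\coth\vartheta\,|u|^2\,\dd\Sigma
-2\int_\Gamma\frac{\Re\big(u_+^*e^{-\rmi\Theta\sigma_3}u_-\big)}{\sinh\vartheta}\,\dd x' .
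\]
As $M\to\infty$, the coefficients converge boundedly:
\[
\coth\vartheta\to1+\frac{2|t|^2}{1-|t|^2},\qquad
\frac1{\sinh\vartheta}\to\frac{2|t|}{1-|t|^2}.
\]
Comparing with \eqref{eq-Q1}, we obtain $\lim_{M\to\infty}\lim_{\eps\to0}q_W(U,p)=Q_t(u)$. The pair $(U,p)$ depends linearly on $u$. So $q_W$ is negative definite on a subspace of dimension $n$ for suitable $M$ and $\eps$, and Proposition~\ref{prop-real} applies.
\end{proof}

\subsection{Averaging over the phase}

Fix a nonzero radial function $\zeta\in C_c^\infty(\{|x'|<\frac14\})$ with $0\le\zeta\le1$. Let $c_0,\dots,c_3$ be the points $(\frac12,0)$, $(0,\frac12)$, $(-\frac12,0)$, $(0,-\frac12)$, and put
\[
t(x'):=t_0\sum_{j=0}^3(-1)^j\,\zeta\Big(\frac{x'}r-c_j\Big).
\]
The four terms have disjoint supports. The function $t$ is even in $x_2$ and changes sign under a quarter turn. For every $z\in\CC$ with $|z|=1$, the function $zt$ satisfies the assumptions of Lemma~\ref{lem-wall}: write $z=e^{-\rmi\theta}$ with $0\le\theta<2\pi$, and let $\Theta$ equal $\theta$ or $\theta+\pi$ on each of the four supports.

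Let $w_0$ be equal to $u_0$ on $\omega_-$ and to zero on $\omega_+$. By Lemma~\ref{lem-ext}, we can define $w_1,w_2,\dots$ successively by
\begin{equation}\label{eq-rec}
Dw_n=0\ \text{ in }\omega_\pm,\qquad \Pin w_n=tS\Pout w_{n-1}\ \text{ on }\Sigma .
\end{equation}
The function $w_n$ is the wave which has crossed the shell $n$ times. The same lemma gives $\|\Pout w_n\|_\partial\le t_0^n\|\Pout w_0\|_\partial$.

\begin{lem}\label{lem-mean}
If $r$ is small enough, then there are an integer $J\ge1$ and a number $z$ with $|z|=1$ such that $u^z:=\sum_{n=0}^Jz^nw_n$ satisfies $Q_{zt}(u^z)<0$.
\end{lem}

\begin{proof}
By \eqref{eq-rec},
\[
\Pin u^z-ztS\Pout u^z=\Pin w_0-z^{J+1}tS\Pout w_J .
\]
The last term is supported on the two copies of $\Gamma$. The term $\Pin w_0$ vanishes there, because $u_0^\downarrow=0$. Since $Du^z=Dw_0$, formula \eqref{eq-Q2} gives
\begin{multline*}
Q_{zt}(u^z)=q_{\omega_-}(u_0)+2\Re\big\langle aDw_0-k^2w_0,\,u^z-w_0\big\rangle\\
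-k^2\|u^z-w_0\|^2+\cO(t_0^{2J}).
\end{multline*}
We average this over the circle $|z|=1$. The second term has mean zero, and the mean of $\|u^z-w_0\|^2$ is $\sum_{n=1}^J\|w_n\|^2$. By \eqref{eq-cost}, the mean of $Q_{zt}(u^z)$ is therefore at most
\begin{equation}\label{eq-mean}
Cr^4-k^2\|w_1\|^2+Ct_0^{2J}.
\end{equation}

It remains to bound $w_1$ from below. The trace of $w_1^\uparrow$ on $\Gamma$ from the side of $\omega_+$ is $tu_0^\uparrow$. Choose a smooth function $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$, and put $\xi:=t(x')\chi(x_3/r)(1,0)^\top$ in $\omega_+$. Its trace on $\partial\omega_+$ is supported in $\Gamma$, and $\|D\xi\|\le Ct_0r^{1/2}$. By \eqref{eq-green} in $\omega_+$,
\[
\big|\langle w_1,D\xi\rangle\big|=\int_\Gamma t^2u_0^\uparrow\,\dd x'\ge c\,t_0^2r^2 .
\]
Hence $\|w_1\|^2\ge c'\,t_0^2r^3$, where $c'>0$ does not depend on $r$. The number $t_0$ is fixed. Choosing first $r$ small and then $J$ large makes \eqref{eq-mean} negative.
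\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $r$, $J$ and $z$ as in Lemma~\ref{lem-mean}. We obtain four negative directions from $u^z$ by symmetry. Let $R$ be the counterclockwise quarter turn about the $x_3$-axis, and define
\begin{align*}
(\cR u)_\mp(x)&:=\pm e^{-\rmi\pi\sigma_3/4}\,u_\mp(R^{-1}x),\\
(\cF u)(x)&:=\sigma_1u(x_1,-x_2,-x_3).
\end{align*}
Both operators are unitary and commute with $D$, $\Pin$ and $\Pout$. They also commute with $tS$. For $\cF$ this holds because $t$ is even in $x_2$. For $\cR$, the sign change of $t$ compensates for the opposite signs in the two bags. By \eqref{eq-Q2}, both preserve $Q_{zt}$. The antiunitary operator $\cT$ also preserves $Q_{zt}$, as it exchanges the two products under the real part in \eqref{eq-Q1}. Furthermore,
\[
\cR\cT=\cT\cR,\qquad \cR\cF=-\cF\cR^{-1}.
\]

We have $\cR w_0=e^{-\rmi\pi/4}w_0$. By the uniqueness in \eqref{eq-rec}, the same holds for all $w_n$, and hence for $u^z$. Thus
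\[
u^z,\qquad \cT u^z,\qquad \cF u^z,\qquad \cT\cF u^z
\]
are eigenvectors of $\cR$ with the four distinct eigenvalues
\[
e^{-\rmi\pi/4},\qquad e^{\rmi\pi/4},\qquad -e^{\rmi\pi/4},\qquad -e^{-\rmi\pi/4}.
\]
They are therefore orthogonal with respect to the $\cR$-invariant form $Q_{zt}$, and this form takes the same negative value on each of them. So $Q_{zt}$ is negative definite on a subspace of dimension four. Lemma~\ref{lem-wall} gives a domain $\Omega$ with $|\Omega|=2|B|$ and $\lambda_2(\Omega)=E_4(\Omega)<E=\lambda_1(B)$.
\end{proof}

\begin{remark}
The proof only needs $\kappa>0$, however small. We have not estimated $\kappa$, so we obtain no numerical value for $\lambda_1(B)-\lambda_2(\Omega)$.
\end{remark}

\section{The first eigenvalue}\label{sec-first}

A single ball has no neighbor to share its volume with, so the previous argument says nothing about $\lambda_1$. The cavities of Section~\ref{sec-hom} do, however, impose a necessary condition. The assertion (C) is the contrapositive of the following theorem.

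\begin{thm}\label{thm-first}
Assume that \eqref{eq-sharp} fails for some real $V_0\in C_c^\infty(\RR^3)$ and some solution $u$ of $Du+\rmi V_0u=0$ which tends to a unit spinor $e$ at infinity. Then for all $m\ge0$ and $v>0$, the infimum of $\lambda_1(\Omega)$ over the domains of volume $v$ equals $m$.
\end{thm}

\begin{proof}
Define $\Psi$ by $\Psi e=u$ and $\Psi\cT e=\cT u$. By \eqref{eq-T}, the pair $(\rmi V_0,\Psi)$ is a scatterer, and $\Psi^*\Psi=|u|^2I$. By Lemma~\ref{lem-scalar}, its scattering length is purely imaginary, of modulus $|\int V_0u\,\dd x|$. The failure of \eqref{eq-sharp} thus means that the matrix $\mathsf C$ of Lemma~\ref{lem-dilute} equals $\theta|\Lambda|I$ with some $\theta<1$. The reflected scatterer $\big(-\rmi V_0(-x),\Psi(-x)\big)$ has the same $\mathsf C$ and the opposite scattering length.

Fix any $E>m$, and let $O$ be the ball of volume $v$ centered at the origin. Let $\mathcal I$ be the infimum of $\int_O|V||\phi|^2\dd x$ over all real $V\in L^\infty(O)$ and all $\phi\in H_0^1(O)$ such that
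\begin{equation}\label{eq-adm}
\|\phi\|=1,\qquad \|(D+\rmi V)\phi\|<k/2 .
\end{equation}

Such pairs exist. Indeed, the Loss--Yau spinor \cite{LY}
\[
\phi_0(x)=(1+|x|^2)^{-3/2}(I+\rmi\sigma\cdot x)e
\]
satisfies $D\phi_0=3\rmi(1+|x|^2)^{-1}\phi_0$ and $|\phi_0|=(1+|x|^2)^{-1}$. Multiply $\phi_0(\cdot/\delta)$ by a fixed cutoff function in $O$ which equals one near the origin. The result has norm at least $c\delta^{3/2}$, and it solves the rescaled equation up to an error of norm $\cO(\delta^2)$. Hence $\mathcal I<\infty$.

Now let $(V,\phi)$ satisfy \eqref{eq-adm}. After a small perturbation we may assume that $\phi\in C_c^\infty(O)$. Apply Lemma~\ref{lem-dilute} with the density $f=V_+/|\Lambda|$ and the scatterer of length $\rmi|\Lambda|$, where $V_\pm$ are the positive and negative parts of $V$. Fix a small $\eps$, approximate $\phi_\eps$ in $H^1$ by a function in $C_c^\infty(O)$, and apply the lemma again with $f=V_-/|\Lambda|$ and the opposite scatterer. In each step, the part of the potential which is not being replaced is bounded, so its contributions converge by (a).

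After normalization we obtain a new pair satisfying \eqref{eq-adm}. By (c), its integral is at most $\theta\int_O|V||\phi|^2\dd x$ plus an arbitrarily small error. Thus $\mathcal I\le\theta\mathcal I$, which forces $\mathcal I=0$.

Choose a pair satisfying \eqref{eq-adm} with $2a\int_O|V||\phi|^2\dd x<k^2/2$. For the real potential $W=|V|$ and $p=\rmi\sgn(V)\phi$ we get
\[
q_W(\phi,p)=\|(D+\rmi V)\phi\|^2+2a\int_O|V||\phi|^2\dd x-k^2<0 .
\]
By Proposition~\ref{prop-real} there is a domain of volume $v$ with $\lambda_1<E$. Since $E>m$ was arbitrary, the theorem follows.
\end{proof}

\begin{remark}
The constant one in \eqref{eq-sharp} cannot be lowered. For a fixed nonzero $V\ge0$ and the potential $\delta V$, the solution tends uniformly to $e$ as $\delta\to0$, so the ratio of the two sides tends to one. By Theorem~\ref{thm-first}, any lower bound for $\lambda_1-m$ in terms of the volume, even one with a very poor constant, implies this sharp inequality.
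\end{remark}

\end{document}
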